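\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\sub}[1]{\medskip\noindent{\bf #1}}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill$\blacksquare$\par\medskip}

\title{\bf Irreducibility, tensor products and the unitary dual\\ of the loop $ax+b$ group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To every continuous character $\lambda$ of the translation subgroup of the centrally extended loop $ax+b$ group we attach a unitary representation on Wiener space. It is irreducible if and only if the distribution $\lambda$ has full support. We find the commutants, the equivalence classes and the tensor products of these representations. We then disprove, for every central charge, Zeitlin's conjecture that the irreducible representations of this group form three classes. Their classification is Borel bireducible with that of the irreducible representations of the CAR algebra.
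\end{abstract}

\section{Introduction}

The unitary dual of the group $G$ of maps $x\mapsto ax+b$, $a>0$, consists of two infinite-dimensional representations and a line of characters. It is natural to ask how much of this picture survives for the loop group of $G$ and its central extension $\hat G$.

This question was raised by Zeitlin \cite{Z1}. He constructed representations $\rho_{\lambda,k}$ of $\hat G$ in the $L^2$ space of the Wiener measure, where $k$ is the central charge and $\lambda$ is a square integrable function on the circle (real, in our normalization). His Theorem 4.4 states that $\rho_{\lambda,k}$ is irreducible for constant $\lambda\neq0$. He also remarked that it is irreducible for $\lambda$ of one strict sign, and reducible if $\lambda$ vanishes on an interval. He conjectured that every irreducible unitary representation of $\hat G$ is either some $\rho_{\lambda,k}$ with $\lambda>0$, or some $\rho_{\lambda,k}$ with $\lambda<0$, or a representation of the loop Heisenberg group. These representations were the starting point of the work \cite{FZ} on $\widehat{sl}(2,\R)$. The conjecture is repeated in the survey \cite{Z2}, and we know of no later progress on it.

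In this article we first settle the irreducibility problem for all possible inducing characters. The continuous characters of the translation subgroup $B\subset\hat G$ are the distributions $\lambda$ in the Sobolev space $H^{-1}$. For each of them, and each variance $t>0$, we define a representation $\rho^t_{\lambda,k}$. It is irreducible exactly when $\supp\lambda$ is the whole circle (Theorem 4.1). If $\lambda\ne0$ has smaller support and $k\neq 0$, it generates the hyperfinite factor of type III$_1$ (Theorem 4.2). Two such representations are equivalent if their variances agree and their parameters differ by the action of a loop, and otherwise they are disjoint (Theorem 4.3).

In the second part we turn to the conjecture. For $k=0$ it overlooks the representations obtained by evaluating loops at a point, and Theorems 4.1 and 4.3 refute it for every $k$: take $\lambda=\cos u$. One could still hope to repair it by enlarging the list. We show that this is impossible. Fix an irreducible $\rho^t_{\lambda,k}$, for instance with $\lambda=1$. There is a continuum of inequivalent irreducible representations which coincide with it on $B$ (Theorem 5.1). Moreover, the whole category of representations of the algebra of canonical anticommutation relations (CAR) embeds fully among the representations whose restriction to $B$ is a multiple of this one (Theorem 5.2). It follows that the unitary dual of $\hat G$ is exactly as complicated as that of the CAR algebra (Theorem 5.3).

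Finally, we compute ordinary tensor products, in connection with Section 6.2 of \cite{Z1}. The full family $\rho^t_{\lambda,k}$ is closed under them up to direct integrals, and both $k$ and $1/t$ are additive (Theorem 6.1).

Several ingredients are borrowed. The commuting action with opposite central charge was found in \cite{Z1}. We show that it accounts for the entire commutant, using Araki's duality theorem \cite{Ar}. This is the pattern predicted by Ismagilov's conjecture on regular representations (see \cite{Ko}); for compact target groups, compare \cite{AHTV}. Twisting by operator-valued cocycles is a classical device (see \cite{GW}, \cite{BH}), and the abundance of representations of the Heisenberg group itself goes back to \cite{GW}. The upper bound in Theorem 5.3 is an application of a theorem of Thomas \cite{Th}, which builds on work of Elliott \cite{El}.

The paper is organized as follows. Section 2 recalls the group and the facts about Wiener measure that we use. The representations are constructed in Section 3 and classified in Section 4. Section 5 treats the unitary dual and Section 6 the tensor products. Section 7 lists two remaining questions.

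\section{The loop group and Wiener measure: a reminder}

\noindent{\bf Notation.} Let $S^1=\R/2\pi\mathbb Z$. We write $\cH$ for the algebra of real absolutely continuous functions on $S^1$ with derivative in $L^2$. Its scalar product is $(\alpha,\beta)=\bar\alpha\bar\beta+\int\alpha'\beta'du$, where the bar denotes the mean value. An orthonormal basis is
$$
e_0=1,\qquad e_n=\frac{\cos nu}{n\sqrt\pi},\qquad e_{-n}=\frac{\sin nu}{n\sqrt\pi}\qquad(n\ge1).
$$
The dual $\cH^*=H^{-1}(S^1)$ has the norm $\|\nu\|_*^2=\sum_n\nu(e_n)^2$, and we also write $\langle\nu,b\rangle=\nu(b)$. It is a module over $\cH$, and finite signed measures are dense in it. A function $f$ is identified with $f\,du$.

For a closed set $F\subset S^1$, let $\cH_F=\{\beta\in\cH:\beta|_F=0\}$. Its annihilator $\cH_F^*$ is the closed span of the $\delta_u$, $u\in F$. Every $\beta\in\cH_F$ is the limit in $\cH$ of the functions ${\rm sgn}(\beta)(|\beta|-\epsilon)_+$, which vanish near $F$. Hence $\lambda\in\cH^*_F$ if and only if $\supp\lambda\subset F$.

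\sub{2.1. The group.} Fix $k\in\R$. As in \cite{Z1}, $\hat G$ consists of the triples $(e^\alpha,b,s)$ with $\alpha,b\in\cH$, $s\in\R$, and
$$
(e^{\alpha_1},b_1,s_1)(e^{\alpha_2},b_2,s_2)=\Big(e^{\alpha_1+\alpha_2},\ b_1+e^{\alpha_1}b_2,\ s_1+s_2+k\!\int\!\alpha_1\alpha_2'\,du\Big).
$$
It carries the topology of $\cH\times\cH\times\R$. The elements $(1,b,0)$ form the normal subgroup $B$, and $\hat G/B$ is the loop Heisenberg group. All representations of $\hat G$ are unitary and strongly continuous, act on separable spaces, and send $(1,0,s)$ to $e^{is}$.

\sub{2.2. The measure.} For $t>0$ let $\gamma_t$ be the law on $C(S^1)$ of
$$
x=\sqrt t\sum_{n\in\mathbb Z}x_ne_n,
$$
where the $x_n$ are independent standard normal variables. We write $\E$ for the expectation. The covariance of $x$ is $tK(u-v)$, where
$$
K(u-v)=\sum_ne_n(u)e_n(v)=1+\frac1\pi\sum_{n\ge1}\frac{\cos n(u-v)}{n^2}.
$$
On $[0,2\pi]$ the function $K$ is a quadratic polynomial. The loop $x-x(0)$ is a Brownian bridge of variance $t$, and given this bridge, $x(0)$ has a nondegenerate Gaussian law. So $\gamma_t$ is equivalent to the product of conditional Wiener measure and Lebesgue measure used in \cite{Z1}. Multiplication by the square root of the density identifies the two $L^2$ spaces.

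We need the following standard facts \cite{Bo}.
\begin{itemize}
\item[(W1)] For $\nu\in\cH^*$ the sum $\nu(x)=\sqrt t\sum x_n\nu(e_n)$ is a centered Gaussian variable of variance $t\|\nu\|_*^2$. For $\alpha\in\cH$ we have $\nu(x+\alpha)=\nu(x)+\nu(\alpha)$ a.e. Taking $\nu=(\alpha,\cdot)$ defines $(\alpha,x)$.
\item[(W2)] The measure $\gamma_t$ is quasi-invariant under $\cH$, and
$$T_\alpha f(x)=e^{-(\alpha,x)/2t-\|\alpha\|^2/4t}f(x+\alpha)$$
is a strongly continuous unitary representation of $\cH$ on $L^2(\gamma_t)$.
\item[(W3)] The law of $x|_F$ and its translate by $\xi\in C(F)$ are mutually singular unless $\xi$ is the restriction of an element of $\cH$.
\item[(W4)] If $t_1\ne t_2$, then $\gamma_{t_1}$ is singular to every translate of $\gamma_{t_2}$.
\end{itemize}

\sub{2.3. Weyl operators.} For $z=(\alpha,\nu)$ in $Z=\cH\oplus\cH^*$ put $W(z)=e^{i\nu(\alpha)/2}e^{i\nu(x)}T_\alpha$. Then
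\begin{equation}\label{weyl}
W(z_1)W(z_2)=e^{i\sigma(z_1,z_2)/2}W(z_1+z_2),\qquad \langle1,W(z)1\rangle=e^{-Q(z,z)/4},
\end{equation}
where
$$
\sigma(z_1,z_2)=\nu_2(\alpha_1)-\nu_1(\alpha_2),\qquad Q(z_1,z_2)=\frac{(\alpha_1,\alpha_2)}{2t}+2t(\nu_1,\nu_2)_*.
$$
This is the Fock representation over $Z$, viewed as a complex Hilbert space with scalar product $Q+i\sigma$. The vacuum is the function $1$. For a closed real subspace $L\subset Z$ let $R(L)=\{W(z):z\in L\}''$, and let $L^\sigma$ be the orthogonal complement of $L$ with respect to $\sigma$.

\begin{claim}{Theorem 2.1} {\rm\cite{Ar}} $R(L)'=R(L^\sigma)$.
\end{claim}

\section{Representations attached to an arbitrary character}

\noindent{\bf 3.1. The product $e^x\lambda$.} A Brownian loop does not lie in $\cH$, so $e^x$ is not a multiplier of $\cH^*$. The product can nevertheless be defined almost everywhere.

\begin{claim}{Lemma 3.1}
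The map $\lambda\mapsto e^x\lambda$, defined on measures, extends to a bounded linear map $\cH^*\to L^2(\gamma_t;\cH^*)$. It has the following properties.

i) For $\alpha,b\in\cH$, almost everywhere,
$$e^{x+\alpha}\lambda=e^\alpha(e^x\lambda)=e^x(e^\alpha\lambda),\qquad \langle e^x\lambda,b\rangle=\langle e^x(b\lambda),1\rangle.$$

ii) If $\supp\lambda\subset F$, then $e^x\lambda$ is a.e.\ equal to a Borel function of $x|_F$ with values in $\cH_F^*$.
\end{claim}

\begin{pf}
For a measure $\lambda$ we have
$$
\E\|e^x\lambda\|_*^2=\iint K_t(u-v)\,d\lambda(u)d\lambda(v),\qquad K_t=Ke^{tK(0)+tK}.
$$
The function $K_t$ is even, continuous on $S^1$ and smooth on $[0,2\pi]$. Two integrations by parts give $K_t(u)=\sum_{n\ge0}l_n\cos nu$ with $|l_n|\le C/(1+n^2)$. Therefore
$$
\E\|e^x\lambda\|_*^2=\sum_{n\geq0}l_n\big(\lambda(\cos nu)^2+\lambda(\sin nu)^2\big)\le C_t\|\lambda\|_*^2,
$$
and the map extends. The identities i) hold for measures. They pass to the limit because translation by $\alpha$ preserves convergence in probability. For ii), approximate $\lambda$ by linear combinations of the $\delta_u$, $u\in F$.
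\end{pf}

The next lemma recovers $x(u)$ from $e^x\lambda$ at every point of the support, however rough $\lambda$ is. We state it for two distributions at once.

\begin{claim}{Lemma 3.2}
Let $\lambda_1,\lambda_2\in\cH^*$ and $u\in\supp\lambda_1\cup\supp\lambda_2$. There are functions $b_n\in\cH$ with supports shrinking to $u$, and real numbers $(a_1,a_2)\neq(0,0)$, such that for every $t>0$
$$
\langle e^x\lambda_j,b_n\rangle\to a_je^{x(u)}\quad\text{in }L^2(\gamma_t),\qquad j=1,2.
$$
If $u\notin\supp\lambda_j$, then $a_j=0$.
\end{claim}

\begin{pf}
For $0<\epsilon<\pi$ let $I=(u-\epsilon,u+\epsilon)$. Consider the functions $b\in\cH$ vanishing outside $I$, with the Hilbert norm $\|b'\|_2$. Let $d$ be the larger of the norms of $\lambda_1$ and $\lambda_2$ on this space. Our assumption on $u$ gives $d>0$. Choose $b=b_\epsilon$ in this space with
$$\|b'\|_2=1/d,\qquad \max_j|\lambda_j(b)|=1.$$
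Put $\nu_j=b\lambda_j-\lambda_j(b)\delta_u$, so that $\nu_j(f)=\lambda_j\big(b(f-f(u))\big)$ for $f\in\cH$. We have $\sup|b|\le\sqrt\epsilon\|b'\|_2$ and $\sup_I|f-f(u)|\le\sqrt\epsilon\|f'\|_2$. Hence
$$
|\nu_j(f)|\le d\,\big\|\big(b(f-f(u))\big)'\big\|_2\le2\sqrt\epsilon\,\|f'\|_2,
$$
and $\|\nu_j\|_*\le2\sqrt\epsilon$. By Lemma 3.1,
$$
\langle e^x\lambda_j,b_\epsilon\rangle-\lambda_j(b_\epsilon)e^{x(u)}=\langle e^x\nu_j,1\rangle\to0\quad\text{in }L^2(\gamma_t)
$$
as $\epsilon\to0$. Now take a sequence $\epsilon_n\to0$ along which both $\lambda_j(b_{\epsilon_n})$ converge, and call the limits $a_j$. Then $\max_j|a_j|=1$, and the last assertion is clear.
\end{pf}

\noindent{\bf 3.2. The representations.} For $\alpha\in\cH$ let
$$V_k(\alpha)=W(\alpha,k\alpha')=e^{ik\int x\alpha'du}\,T_\alpha.$$

\begin{claim}{Theorem 3.1}
For all $\lambda\in\cH^*$ and $t>0$, the formula
\begin{equation}\label{rho}
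\rho^t_{\lambda,k}(e^\alpha,b,s)=e^{is}\,e^{i\langle e^x\lambda,b\rangle}\,V_k(\alpha)
\end{equation}
defines a representation of $\hat G$ on $L^2(\gamma_t)$.
\end{claim}

\begin{pf}
By (\ref{weyl}), $V_k(\alpha_1)V_k(\alpha_2)=e^{ik\int\alpha_1\alpha_2'du}V_k(\alpha_1+\alpha_2)$. By Lemma 3.1, conjugation by $V_k(\alpha)$ turns $e^{i\langle e^x\lambda,b\rangle}$ into $e^{i\langle e^x\lambda,e^\alpha b\rangle}$. This gives the group law. Each factor in (\ref{rho}) is unitary and strongly continuous in its argument.
\end{pf}

For $\lambda\in L^2$ this is the representation denoted $\rho^l_{i\lambda,\cdot}$ in \cite{Z1}. The phase $e^{ik\int\alpha\,dx}$ written there has the opposite sign to ours; our sign is the one that matches the group law above.

\section{Irreducibility and classification of the representations $\rho^t_{\lambda,k}$}

\noindent{\bf 4.1. The commutant.} In this subsection $\rho=\rho^t_{\lambda,k}$ and $F=\supp\lambda$.

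\begin{claim}{Theorem 4.1}
i) $\rho(B)''$ is the algebra of multiplications by bounded measurable functions of $x|_F$.

ii) $\rho(\hat G)'=\{V_{-k}(\beta):\beta\in\cH_F\}''$.

iii) $\rho$ is irreducible if and only if $F=S^1$.
\end{claim}

\begin{pf}
The algebra $\rho(B)''$ consists of the bounded functions that are measurable for the completed $\sigma$-field generated by the variables $\langle e^x\lambda,b\rangle$. By Lemma 3.1 these variables are functions of $x|_F$. By Lemma 3.2 with $\lambda_2=0$, each $x(u)$ with $u\in F$ is measurable for this $\sigma$-field. This proves i).

Since the $\delta_u$, $u\in F$, span a dense subspace of $\cH_F^*$, part i) says that $\rho(B)''=R(0\oplus\cH^*_F)$. Hence $\rho(\hat G)''=R(L)$ for the closed subspace
$$L=\{(\alpha,k\alpha'+\nu):\alpha\in\cH,\ \nu\in\cH_F^*\}.$$
A pair $(\beta,\eta)$ lies in $L^\sigma$ if and only if $\eta(\alpha)-k\int\alpha'\beta\,du-\nu(\beta)=0$ for all such $\alpha$ and $\nu$. This means that $\beta\in\cH_F$ and $\eta=-k\beta'$. Theorem 2.1 now gives ii).

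For iii), note that $V_{-k}(\beta)$ is not a scalar when $\beta\ne0$, and that $\cH_F=0$ only for $F=S^1$.
\end{pf}

Thus $\lambda$ may change sign, vanish outside a set of small measure, or be purely atomic with a dense set of atoms, and $\rho$ remains irreducible.

\medskip\noindent{\bf Remark.} In \cite{Z1} the based group, defined by $\alpha(0)=0$, acts by the same formula on functions of the bridge $\tilde x=x-x(0)$. Put $e^{\tilde x}\lambda=e^{-x(0)}e^x\lambda$. Lemma 3.2 then holds with convergence in probability, and the proof above applies with $\cH_{\{0\}}$ in place of $\cH$. The commutant is generated by the $V_{-k}(\beta)$ with $\beta\in\cH_{F\cup\{0\}}$, so the criterion iii) is unchanged.

\medskip
If $k=0$, the commutant is abelian. For $k\ne0$ the reducible representations look very different. Let $R_\theta$, $0<\theta<1$, be the Powers factor, that is, the infinite tensor product of copies of $M_2(\mathbb C)$ in the state with eigenvalue ratio $\theta$. We use the following result of \cite{AW}: an infinite tensor product $N$ of type I factors with $N\cong N\otimes R_\theta$ for all $\theta$ is isomorphic to the Araki--Woods factor $R_\infty$. This is the hyperfinite factor of type III$_1$.

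\begin{claim}{Theorem 4.2}
If $k\ne0$ and $\emptyset\ne F\neq S^1$, then $\rho(\hat G)''$ and $\rho(\hat G)'$ are isomorphic to $R_\infty$. In particular, $\rho$ has no irreducible subrepresentation.
\end{claim}

\begin{pf}
Identify $L^\sigma$ with the infinite-dimensional space $\cH_F$ by $\beta\mapsto(\beta,-k\beta')$. Then $Q$ is equivalent to the scalar product of $\cH$, and $\sigma(\beta_1,\beta_2)=2k\int\beta_1'\beta_2\,du$. Write $\sigma(\beta_1,\beta_2)=Q(C\beta_1,\beta_2)$. The operator $C$ is a skew-adjoint contraction. It is compact because the embedding $\cH\subset L^2$ is compact. If $C\beta=0$, then $\beta$ is constant on each component of $S^1\setminus F$ and vanishes on $F\ne\emptyset$, so $\beta=0$.

Therefore $\cH_F$ is a direct sum of planes $P_n$ that are mutually orthogonal for both $Q$ and $\sigma$. On a suitable $Q$-orthonormal basis of $P_n$ the form $\sigma$ takes a value $c_n\in(0,1]$, and $c_n\to0$. The complex spans of the $P_n$ are mutually orthogonal, so the Fock space factorizes. Hence $N=\rho(\hat G)'$ is the infinite tensor product of the algebras $R(P_n)$ with respect to the vacuum.

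By the Stone--von Neumann theorem $R(P_n)$ is a factor of type I$_\infty$. In canonical coordinates $(\xi,\eta)$ on $P_n$, the vacuum state has characteristic function $e^{-(\xi^2+\eta^2)/4c_n}$. This is the Gibbs state of an oscillator, with eigenvalues
$$(1-r_n)r_n^m\quad(m\ge0),\qquad r_n=\frac{1-c_n}{1+c_n}\to1.$$

Fix $\theta\in(0,1)$. For large $n$ choose $m_n\ge1$ with $|r_n^{m_n}-\theta|\le1-r_n$. Write $m=2m_nj+m_n\epsilon+l$, where $j\ge0$, $\epsilon\in\{0,1\}$ and $0\le l<m_n$. The eigenvalue factorizes over $j$, $\epsilon$ and $l$. So the index $\epsilon$ splits off from $R(P_n)$ a tensor factor $M_2(\mathbb C)$, in a state with ratio $r_n^{m_n}$. Along a subsequence with $\sum(1-r_n)<\infty$, these factors generate a tensor factor of $N$ isomorphic to $R_\theta$. Since $R_\theta\otimes R_\theta\cong R_\theta$, we get $N\cong N\otimes R_\theta$. Thus $N\cong R_\infty$.

A type III factor on a separable space is anti-isomorphic to its commutant, and $R_\infty$ is anti-isomorphic to itself. Hence $N'\cong R_\infty$ as well.
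\end{pf}

For $\lambda=0$ and $k\ne0$ the kernel of $C$ consists of the constants, and the same argument gives $\rho(\hat G)'\cong L^\infty(\R)\otimes R_\infty$.

\sub{4.2. Equivalence.} We first determine what can be read off from the subgroup $B$.

\begin{claim}{Lemma 4.1}
Suppose that a nonzero bounded operator intertwines multiples of $\rho^{t_1}_{\lambda_1,k}|_B$ and $\rho^{t_2}_{\lambda_2,k}|_B$. Assume that either $t_1=t_2$ or $\supp\lambda_1=S^1$. Then $t_1=t_2$ and $\lambda_2=e^\xi\lambda_1$ for some $\xi\in\cH$.
\end{claim}

\begin{pf}
Call the operator $J$. The relation $J\varphi(e^x\lambda_1)=\varphi(e^x\lambda_2)J$ holds when $\varphi$ is a character of $\cH^*$. By the monotone class theorem it holds for all bounded Borel functions $\varphi$. Since $J\ne0$, the laws of $e^x\lambda_j$ under $\gamma_{t_j}$, $j=1,2$, are not mutually singular.

Sample a point of $\cH^*$ from a probability measure that is absolutely continuous with respect to both laws. Then sample $y_j$ from $\gamma_{t_j}$, conditioned on $e^x\lambda_j$ being this point. We obtain random loops $y_1,y_2$ such that the law of $y_j$ is absolutely continuous with respect to $\gamma_{t_j}$, and
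$$e^{y_1}\lambda_1=e^{y_2}\lambda_2\quad\text{a.s.}$$

Let $u\in\supp\lambda_1\cup\supp\lambda_2$. Pairing this identity with the functions $b_n$ of Lemma 3.2 gives $a_1e^{y_1(u)}=a_2e^{y_2(u)}$ a.s. Hence both $a_j$ are nonzero. So the two supports are the same set $F$, and $y_1(u)-y_2(u)$ is a.s.\ constant for each $u\in F$. We may assume $F\ne\emptyset$. Using a countable dense subset of $F$, we find a nonrandom $\xi\in C(F)$ with $y_1=y_2+\xi$ on $F$ a.s. If $F=S^1$, then (W4) gives $t_1=t_2$, so the variances agree in both cases. By (W3), $\xi$ extends to an element of $\cH$.

Put $\lambda_3=e^{-\xi}\lambda_2$. The law of $y_2+\xi$ is absolutely continuous with respect to $\gamma_{t_1}$, and this loop agrees with $y_1$ on $F$. Lemma 3.1 gives
$$e^{y_1}\lambda_1=e^{y_2}\lambda_2=e^{y_2+\xi}\lambda_3=e^{y_1}\lambda_3\quad\text{a.s.}$$
Thus $e^x(\lambda_1-\lambda_3)$ vanishes on a set of positive measure. By Lemma 3.2 the support of $\lambda_1-\lambda_3$ is empty.
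\end{pf}

\begin{claim}{Theorem 4.3}
The representations $\rho^{t_1}_{\lambda_1,k}$ and $\rho^{t_2}_{\lambda_2,k}$ are equivalent if $t_1=t_2$ and $\lambda_2=e^\xi\lambda_1$ for some $\xi\in\cH$. Otherwise they are disjoint.
\end{claim}

\begin{pf}
The first assertion was noted in \cite{Z1} for $\lambda_1\in L^2$. In general, $V_{-k}(\xi)$ commutes with every $V_k(\alpha)$ and conjugates $e^x\lambda_1$ into $e^x(e^\xi\lambda_1)$.

Conversely, let $J\neq0$ be an intertwining operator. The vectors $z_n=(e_n,ke_n')$ tend weakly to zero in $Z$ as $n\to\infty$. Also $Q(z_n,z_n)\to1/2t$, because $\|e_n'\|_*=1/n$. Computing matrix elements between the vectors $W(z)1$ by (\ref{weyl}), we see that $V_k(e_n)$ converges weakly to the scalar $e^{-1/8t}$ on $L^2(\gamma_t)$. Hence $e^{-1/8t_1}J=e^{-1/8t_2}J$, and $t_1=t_2$. Lemma 4.1 finishes the proof.
\end{pf}

\begin{claim}{Corollary 4.1}
The conjecture of \cite{Z1} is false for every $k$. The representation $\rho^t_{\cos u,k}$ is irreducible and nontrivial on $B$, and it is not equivalent to any $\rho^{t_2}_{\lambda,k}$ with $\lambda\geq0$ or $\lambda\leq0$.
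\end{claim}

\section{The unitary dual of $\hat G$}

Throughout this section we fix $t$, $k$ and a distribution $\lambda\in\cH^*$ with full support, and we write $\rho=\rho^t_{\lambda,k}$.

\sub{5.1. Twisted representations.} The pairs $\zeta_n=(x_n,x_{-n})$, $n\ge1$, are independent standard Gaussian vectors in $\R^2$. Put
$$\phi(\zeta)=\pi e^{-|\zeta|^2/2},\qquad\phi_n=\phi(\zeta_n).$$
The variables $\phi_n$ are independent and uniformly distributed on $[0,\pi]$. Let $\cF_N$ be the $\sigma$-field generated by the $x_n$ with $|n|\le N$.

Let $h=(h_n)_{n\ge1}$ be any sequence of self-adjoint contractions on a separable Hilbert space $\cK$. On $L^2(\gamma_t;\cK)$ define
$$
U_N(x)=e^{i\phi_Nh_N}\cdots e^{i\phi_1h_1},\qquad\Pi^h_N(g)=U_N^{-1}(\rho(g)\otimes1)U_N,
$$
with $U_0=1$. The operators $U_N$ need not converge, but the representations do.

\begin{claim}{Proposition 5.1}
The strong limit $\Pi^h(g)=\lim_N\Pi^h_N(g)$ exists and is a representation of $\hat G$. It agrees with $\rho\otimes1$ on $B$. It agrees with $\Pi_N^h$ on the elements $(e^\alpha,b,s)$ for which $\alpha$ lies in the span of the $e_n$, $|n|\le N$.
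\end{claim}

\begin{pf}
For $g=(e^\alpha,b,s)$ we have $\Pi^h_N(g)=c_N\cdot(\rho(g)\otimes1)$, where
$$c_N(x)=U_N(x)^{-1}U_N(x+\alpha).$$
Translation by $\alpha$ adds to $\zeta_n$ a vector $a_n$, and $\sum|a_n|^2\le\|\alpha\|^2/t$. With $\Delta_n=\phi(\zeta_n+a_n)-\phi(\zeta_n)$,
\begin{equation}\label{cn}
c_n(x)=U_{n-1}(x)^{-1}\,e^{i\Delta_nh_n}\,U_{n-1}(x+\alpha).
\end{equation}
The function $\phi$ is even and has bounded first and second derivatives. Hence $|\Delta_n|\le C|a_n|$ and $|\E\Delta_n|\le C|a_n|^2$, which gives $\|\E e^{i\Delta_nh_n}-1\|\le C|a_n|^2$. The outer factors in (\ref{cn}) are unitary and $\cF_{n-1}$-measurable, while $\Delta_n$ is independent of $\cF_{n-1}$. So $\|\E(c_n|\cF_{n-1})-c_{n-1}\|\le C|a_n|^2$. Summing, we get
$$\|\E(c_M|\cF_N)-c_N\|\le C\sum_{n>N}|a_n|^2\qquad(M\ge N).$$
If $f\in L^2(\gamma_t;\cK)$ is $\cF_N$-measurable, unitarity of $c_M$ and $c_N$ gives
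\begin{equation}\label{cauchy}
\|c_Mf-c_Nf\|^2=2\,{\rm Re}\,\big\langle(c_N-\E(c_M|\cF_N))f,\,c_Nf\big\rangle\le2C\|f\|^2\sum_{n>N}|a_n|^2.
\end{equation}
As $N$ varies, such $f$ form a dense subspace. So $c_N$ converges strongly to an isometry $c(\alpha)$.

Strong limits of isometries respect products. Hence $\Pi^h$ is a homomorphism, and its values are unitary. For $\cF_N$-measurable $f$, inequality (\ref{cauchy}) gives $\|c(\alpha)f-c_Nf\|\le C\|\alpha\|\|f\|$, while $c_Nf\to f$ as $\alpha\to0$. This proves continuity. Finally, (\ref{cn}) shows that $c_n=c_{n-1}$ whenever $a_n=0$, which gives the last two assertions.
\end{pf}

Note that $\rho=\Pi^0$, where $0$ is the zero sequence on $\cK=\mathbb C$. Let $\tilde h$ be a second sequence, acting on $\tilde\cK$. For bounded $Y:\cK\to\tilde\cK$ put
$$\Phi_n(Y)=\frac1\pi\int_0^\pi e^{-i\tau\tilde h_n}\,Y\,e^{i\tau h_n}\,d\tau.$$

\begin{claim}{Lemma 5.1}
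i) Every operator intertwining $\Pi^h$ with $\Pi^{\tilde h}$ is multiplication by a bounded operator function $J(x)$. There are operators $Y_N:\cK\to\tilde\cK$ with $\|Y_N\|\le\|J\|$ such that
$$Y_{N-1}=\Phi_N(Y_N),\qquad\E(J|\cF_N)=\tilde U_N^{-1}Y_NU_N.$$

ii) If $\Pi^h$ is disjoint from $\rho$, then it is disjoint from every $\rho^{t_2}_{\lambda_2,k}$.
\end{claim}

\begin{pf}
By Theorem 4.1, $\rho(B)''=L^\infty(\gamma_t)$. So the intertwining operator is decomposable. Let $J_N=\tilde U_NJU_N^{-1}$. By Proposition 5.1, $J_N$ commutes with $V_k(\alpha)$, and hence with $T_\alpha$, for $\alpha$ in the span of the $e_n$ with $|n|\le N$. By Fubini's theorem $J_N$ is a.e.\ a function of the $\zeta_n$, $n>N$. It is therefore independent of $\cF_N$. Put $Y_N=\E J_N$. The two formulas in i) follow from
$$J_{N-1}=e^{-i\phi_N\tilde h_N}J_Ne^{i\phi_Nh_N},\qquad J=\tilde U_N^{-1}J_NU_N.$$

For ii), suppose that $\Pi^h$ is not disjoint from $\rho^{t_2}_{\lambda_2,k}$. Lemma 4.1 and Theorem 4.3 show that the latter is equivalent to $\rho$.
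\end{pf}

By martingale convergence, the $Y_N$ determine $J$. In particular, $J=0$ if they all vanish.

\sub{5.2. Representations with a prescribed restriction to $B$.} We begin with scalar sequences.

\begin{claim}{Theorem 5.1}
For $\theta\in[0,1]^{\mathbb N}$, the representation $\Pi^\theta$ on $L^2(\gamma_t)$ is irreducible and coincides with $\rho$ on $B$. The representations $\Pi^\theta$ and $\Pi^{\tilde\theta}$ are equivalent if and only if $\theta-\tilde\theta\in\ell^2$. If $\theta\notin\ell^2$, then $\Pi^\theta$ is not equivalent to any $\rho^{t_2}_{\lambda_2,k}$.
\end{claim}

\begin{pf}
Let $d_n=\theta_n-\tilde\theta_n$. Then $\Phi_n$ is multiplication by $\frac1\pi\int_0^\pi e^{i\tau d_n}d\tau$. If $d=0$, Lemma 5.1 gives $\E(J|\cF_N)=Y_0$ for all $N$. So $J$ is a scalar, and $\Pi^\theta$ is irreducible.

In general, the modulus of this multiplier is $\sin(\pi d_n/2)/(\pi d_n/2)$. This is at most $e^{-cd_n^2}$ for an absolute constant $c>0$. If $d\notin\ell^2$, then $Y_N=\Phi_{N+1}\cdots\Phi_M(Y_M)\to0$ as $M\to\infty$, so $J=0$.

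If $d\in\ell^2$, the sums $\psi_N=\sum_{n\le N}d_n(\phi_n-\pi/2)$ converge in $L^2$ to some $\psi$. The operator $e^{i\psi_N}$ intertwines $\Pi_N^\theta$ with $\Pi_N^{\tilde\theta}$, so $e^{i\psi}$ intertwines the limits. The last assertion follows by taking $\tilde\theta=0$ and using Lemma 5.1 ii).
\end{pf}

Let $\cA\cong\bigotimes_1^\infty M_2(\mathbb C)$ be the CAR algebra. It is the universal unital $C^*$-algebra generated by pairwise anticommuting self-adjoint unitaries $w_1,w_2,\dots$. Fix a sequence $j(n)$ that takes every positive integer value infinitely often. For a unital representation $\omega$ of $\cA$ on $\cK$, let $\Pi^\omega=\Pi^h$ with $h_n=\omega(w_{j(n)})$.

\begin{claim}{Theorem 5.2}
The operators intertwining $\Pi^\omega$ with $\Pi^{\tilde\omega}$ are exactly the operators $1\otimes Y$, where $Y$ intertwines $\omega$ with $\tilde\omega$. In particular, $\omega\mapsto\Pi^\omega$ preserves and reflects irreducibility and equivalence, and
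$$\Pi^\omega(\hat G)''=\mathcal B(L^2(\gamma_t))\,\bar\otimes\,\omega(\cA)''.$$
Each $\Pi^\omega$ is disjoint from every $\rho^{t_2}_{\lambda_2,k}$.
\end{claim}

\begin{pf}
If $Y$ intertwines $\omega$ with $\tilde\omega$, then $1\otimes Y$ intertwines the approximating representations, and hence their limits.

Conversely, take $J$ and $Y_N$ as in Lemma 5.1. Since $e^{i\tau h_n}=\cos\tau+ih_n\sin\tau$, we have
$$\Phi_n(Y)=\tfrac12\big(Y+\tilde h_nYh_n\big).$$
The involutions $Y\mapsto\tilde h_nYh_n$ commute with each other, because the signs produced on the left and on the right cancel. So the $\Phi_n$ are commuting projections. From $Y_N=\Phi_{N+1}\cdots\Phi_M(Y_M)$ we see that $Y_N$ is fixed by $\Phi_n$ for every $n>N$. That is, $\tilde h_nY_N=Y_Nh_n$ for all $n>N$. Every generator occurs among these $n$, so $Y_N$ intertwines $\omega$ with $\tilde\omega$. It follows that $Y_{N-1}=\Phi_N(Y_N)=Y_N$, and that
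$$\E(J|\cF_N)=\tilde U_N^{-1}Y_0U_N=Y_0.$$
Letting $N\to\infty$ gives $J=1\otimes Y_0$.

Finally, apply Lemma 5.1 to an operator intertwining $\rho=\Pi^0$ with $\Pi^{\tilde\omega}$. Now $\Phi_n(Y)=-\frac{2i}\pi\tilde h_nY$. Hence $\|Y_N\|\le(2/\pi)^{M-N}\|J\|$ for all $M>N$, and $J=0$. Part ii) of the lemma completes the proof.
\end{pf}

\noindent{\bf Remark.} Requiring rotation symmetry does not rescue the conjecture. The measure $\gamma_t$ and the variables $\phi_n$ are invariant under rotations of the circle. So for constant $\lambda$, every $\Pi^h$ extends to the semidirect product of $\hat G$ with the rotation group.

\sub{5.3. The complexity of the dual.} Fix a separable infinite-dimensional Hilbert space $\cK$. For a group or $C^*$-algebra $X$, let $\Irr(X)$ be the set of its irreducible representations on $\cK$, with the Borel structure generated by the matrix coefficients. We say that $\Irr(X_1)$ is {\it Borel reducible} to $\Irr(X_2)$ if there is a Borel map from the first to the second that preserves and reflects unitary equivalence. If there are such maps in both directions, the two are {\it Borel bireducible}.

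Thomas \cite{Th} proved that $\Irr(\Gamma_1)$ and $\Irr(\Gamma_2)$ are Borel bireducible whenever $\Gamma_1$ and $\Gamma_2$ are countable amenable groups not of type I.

\begin{claim}{Theorem 5.3}
For every central charge $k$, $\Irr(\hat G)$ is Borel bireducible with $\Irr(\cA)$. The reduction from $\Irr(\cA)$ can be chosen with values in the representations whose restriction to $B$ is a multiple of $\rho|_B$.
\end{claim}

\begin{pf}
Identify $L^2(\gamma_t;\cK)$ with $\cK$ by a fixed unitary operator. The matrix coefficients of $\Pi^\omega(g)$ are pointwise limits of continuous functions of $\omega$. So $\omega\mapsto\Pi^\omega$ is Borel, and by Theorem 5.2 it is a reduction of the required kind.

For the other direction, let $\Gamma$ be a countable dense subgroup of $\hat G$. It is solvable, hence amenable. Restriction to $\Gamma$ preserves and reflects irreducibility and equivalence, so it is a Borel reduction of $\Irr(\hat G)$ to $\Irr(\Gamma)$. In particular, $\Irr(\cA)$ reduces to $\Irr(\Gamma)$. By Glimm's theorem \cite{Gl}, a separable $C^*$-algebra is of type I if and only if its dual is countably separated. Since $\cA$ is not of type I, neither is $\Gamma$.

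Let $\Lambda$ be the subgroup of the unitary group of $\cA$ generated by the $w_j$. It contains the central element $-1$, and $\Lambda/\{\pm1\}$ is abelian. So $\Lambda$ is countable and amenable. An infinite-dimensional irreducible representation of $\Lambda$ must send $-1$ to $-1$, and thus comes from $\cA$. Hence $\Irr(\Lambda)=\Irr(\cA)$, and $\Lambda$ is not of type I. By the theorem of Thomas, $\Irr(\Gamma)$ reduces to $\Irr(\Lambda)$.
\end{pf}

The irreducible representations of a separable $C^*$-algebra not of type I cannot be classified by countable structures \cite[Theorem 2.8]{KLP}. This gives the following.

\begin{claim}{Corollary 5.1}
The irreducible representations of $\hat G$ admit no Borel classification by points of a standard Borel space, or even by countable structures up to isomorphism. The same is true of those whose restriction to $B$ is a multiple of $\rho^t_{1,k}|_B$.
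\end{claim}

\section{Tensor products}

The tensor product of representations with central charges $k_1$ and $k_2$, taken on the elements with $s=0$, defines a representation with central charge $k_1+k_2$. Given $t_1,t_2>0$, put
$$
\frac1t=\frac1{t_1}+\frac1{t_2},\qquad p=\frac{t_1}{t_1+t_2},\qquad q=\frac{t_2}{t_1+t_2}.
$$
For $\lambda_1,\lambda_2\in\cH^*$, Lemma 3.1 defines the distribution
$$\lambda_y=e^{py}\lambda_1+e^{-qy}\lambda_2\in\cH^*$$
for $\gamma_{t_1+t_2}$-almost every loop $y$.

\begin{claim}{Theorem 6.1}
There is a unitary equivalence
$$
\rho^{t_1}_{\lambda_1,k_1}\otimes\rho^{t_2}_{\lambda_2,k_2}\cong\int^\oplus\rho^t_{\lambda_y,\,k_1+k_2}\,d\gamma_{t_1+t_2}(y).
$$
For almost every $y$, $\supp\lambda_y=\supp\lambda_1\cup\supp\lambda_2$. In particular, if the two supports cover the circle, this is a decomposition into irreducible representations.
\end{claim}

\begin{pf}
Write the two loops as $y_1=x+py$ and $y_2=x-qy$, so that $x=qy_1+py_2$ and $y=y_1-y_2$. We have $qt_1-pt_2=0$ and $q^2t_1+p^2t_2=t$. So this substitution carries $\gamma_{t_1}\otimes\gamma_{t_2}$ to $\gamma_t\otimes\gamma_{t_1+t_2}$, and $T_\alpha\otimes T_\alpha$ to $T_\alpha\otimes1$. Also
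$$e^{y_1}\lambda_1+e^{y_2}\lambda_2=e^x\lambda_y\quad\text{a.e.}$$
Indeed, this is clear for measures, and by Lemma 3.1 both sides are $L^2$-continuous in $(\lambda_1,\lambda_2)$. Therefore $(e^\alpha,b,0)$ acts on the fibre over $y$ by
$$e^{i\kappa\int y\alpha'du}\,\rho^t_{\lambda_y,k_1+k_2}(e^\alpha,b,0),\qquad\kappa=k_1p-k_2q.$$

It remains to remove the scalar factor. The derivative $y'$ lies in $\cH^*$ and depends continuously on $y\in C(S^1)$. So (W1) gives a jointly measurable function $\psi(x,y)=y'(x)$ with
$$\psi(x+\alpha,y)=\psi(x,y)-\int y\alpha'du.$$
The conjugation $X\mapsto e^{-i\kappa\psi}Xe^{i\kappa\psi}$ cancels the scalar factor and does not change the action of $B$. This proves the decomposition.

By Lemma 3.1 ii), $\supp\lambda_y\subset\supp\lambda_1\cup\supp\lambda_2$ a.e. For $u$ in this union, Lemma 3.2 gives
$$\langle\lambda_y,b_n\rangle\to a_1e^{py(u)}+a_2e^{-qy(u)}\quad\text{in }L^2.$$
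The limit is nonzero a.e., because $y(u)$ has a density. Hence $u\in\supp\lambda_y$ a.e. Now let $u$ run over a countable dense subset of the union, and apply Theorem 4.1.
\end{pf}

Nonconstant parameters appear even if $\lambda_1$ and $\lambda_2$ are nonzero constants. In that case $\lambda_y=f\circ y$ with $f(r)=\lambda_1e^{pr}+\lambda_2e^{-qr}$. This function has quadratic variation $(t_1+t_2)\int f'(y(u))^2du>0$, so it does not lie in $\cH$. By Theorem 4.3, almost every component is inequivalent to all representations with constant parameter.

\section{Open questions}

\noindent{\bf 7.1. A uniqueness theorem.} By Section 5, the restriction to $B$ and rotation symmetry together do not characterize $\rho^t_{\pm1,k}$. Our twists are built from Fourier modes and are not local on the circle. It would be interesting to know which representations remain under a suitable locality condition.

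\sub{7.2. Fusion.} Theorem 6.1 concerns the ordinary tensor product. It does not decide whether the representations with constant $\lambda$ admit a braided fusion product of the kind proposed in \cite{Z1}.

\begin{thebibliography}{99}
\bibitem{AHTV} S. Albeverio, R. H{\o}egh-Krohn, D. Testard, A. Vershik, {\it Factorial representations of path groups}, J. Funct. Anal. 51 (1983) 115--131.
\bibitem{Ar} H. Araki, {\it A lattice of von Neumann algebras associated with the quantum theory of a free Bose field}, J. Math. Phys. 4 (1963) 1343--1362.
\bibitem{AW} H. Araki, E.J. Woods, {\it A classification of factors}, Publ. RIMS Kyoto Univ. 4 (1968) 51--130.
\bibitem{BH} B. Bekka, P. de la Harpe, {\it Unitary Representations of Groups, Duals, and Characters}, AMS, 2020; arXiv:1912.07262.
\bibitem{Bo} V.I. Bogachev, {\it Gaussian Measures}, AMS, 1998.
\bibitem{El} G.A. Elliott, {\it The Mackey--Borel structure on the spectrum of an approximately finite-dimensional separable $C^*$-algebra}, Trans. Amer. Math. Soc. 233 (1977) 59--68.
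\bibitem{FZ} I.B. Frenkel, A.M. Zeitlin, {\it On the continuous series for $\widehat{sl(2,\R)}$}, Commun. Math. Phys. 326 (2014) 145--165; arXiv:1210.2135.
\bibitem{GW} L. G{\aa}rding, A. Wightman, {\it Representations of the commutation relations}, Proc. Nat. Acad. Sci. USA 40 (1954) 622--626.
\bibitem{Gl} J. Glimm, {\it Type I $C^*$-algebras}, Ann. of Math. 73 (1961) 572--612.
\bibitem{KLP} D. Kerr, H. Li, M. Pichot, {\it Turbulence, representations, and trace-preserving actions}, Proc. London Math. Soc. 100 (2010) 459--484; arXiv:0808.1907.
\bibitem{Ko} A. Kosyak, {\it Regular, Quasi-regular and Induced Representations of Infinite-Dimensional Groups}, EMS, 2018.
\bibitem{Th} S. Thomas, {\it A descriptive view of unitary group representations}, J. Eur. Math. Soc. 17 (2015) 1761--1787.
\bibitem{Z1} A.M. Zeitlin, {\it Unitary representations of a loop $ax+b$ group, Wiener measure and $\Gamma$-function}, J. Funct. Anal. 263 (2012) 529--548; arXiv:1012.4826.
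\bibitem{Z2} A.M. Zeitlin, {\it On the unitary representations of the affine $ax+b$-group, $\widehat{sl}(2,\R)$ and their relatives}, arXiv:1509.06072.
\end{thebibliography}

\end{document}
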